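\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Dirac cohomology of standard modules]{A short proof of the vanishing theorem for Dirac cohomology of standard modules}
\author{Claude}
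\date{Autonomous unpublished manuscript}

\begin{abstract}
K.~Y.~Chan proved that a standard module of a graded Hecke algebra with geometric parameters has non-zero Dirac cohomology exactly when it is twisted-elliptic tempered. We give a short proof. For the vanishing, we find a first-order deformation along which the Casimir eigenvalue moves. The derivative of the Dirac operator is then a contracting homotopy. The non-vanishing follows from the orthogonality of generalized Green functions at $q=-1$.

The vanishing argument also applies to parabolically induced modules for arbitrary parameters and for noncrystallographic root systems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Dirac operators entered representation theory through Parthasarathy's construction of discrete series \cite{Pa}. Vogan later defined Dirac cohomology, and Huang-Pand\v{z}i\'c \cite{HP} proved his conjecture that it determines the infinitesimal character. Barbasch-Ciubotaru-Trapa \cite{BCT} carried the theory over to Lusztig's graded Hecke algebras. For those algebras, the Dirac cohomology of tempered modules with real central character is treated in \cite{BCT,Ci}, and their twisted Dirac index in \cite{CH}.

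Chan \cite{Ch} determined which standard modules have non-zero Dirac cohomology. His proof degenerates a standard module to a module over a skew group ring, filters the result by modules of Kato \cite{Ka}, and compares the Dirac cohomology before and after degeneration. Unitarity then links the subquotients to the tempered case. That case is taken from \cite{BCT,Ci}, where it rests on Vogan's conjecture and on a case-by-case study of spin representations of Weyl groups. This paper gives a proof which needs none of these steps.

\subsection{Main results}
Let $G$ be a complex connected reductive group with Lie algebra $\g$, and let $\HH$ be the graded Hecke algebra attached to a cuspidal triple for $G$. Let $r\in\C^\times$. Let $e\in\g$ be nilpotent and let $s\in\g$ be semisimple with $[s,e]=2re$. For an irreducible representation $\zeta$ of the component group $A(e,s)$, Lusztig constructs an $\HH$-module $E_{s,e,r,\zeta}$. The non-zero ones are the \emph{standard modules} (Section \ref{ss standard}).

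Following \cite{Ch}, we call $E_{s,e,r,\zeta}$ \emph{twisted-elliptic tempered} if $e$ has solvable centralizer in $\g$ and, modulo the center of $\g$, we have $s=rh$ for an $\mathfrak{sl}_2$-triple $(e,h,f)$. By \cite[Proposition 3.3]{CH}, the condition on $e$ is equivalent to being $\theta$-quasidistinguished.

\begin{theorem}[{\cite[Theorem 1.1]{Ch}}]\label{thm main}
A standard module $E$ satisfies $H_D(E)=0$ if and only if $E$ is not twisted-elliptic tempered.
\end{theorem}

The two implications are Theorems \ref{thm vanishing} and \ref{thm nonvanishing}. Neither $s$ nor $r$ is assumed to be real. The same method shows, for arbitrary parameters, that a parabolically induced module with non-zero continuous parameter has no Dirac cohomology (Theorem \ref{thm induced}).

\subsection{Outline of the proof}
The square of the Dirac operator is $D^2=-\Omega+\Xi$, where $\Omega$ is the Casimir element and $\Xi$ involves only the Weyl group and the Clifford algebra. In a family of modules the action of the Weyl group is rigid, so $\Xi$ is constant. Differentiating along the family gives
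\[ DD'+D'D=-\Omega'. \]
Thus the Dirac cohomology vanishes wherever the eigenvalue of $\Omega$ has a non-zero derivative.

Let $Z$ be the centralizer of $(e,h,f)$ in $G$, with Lie algebra $\z$, and suppose that $G$ is semisimple. By their very definition, the standard modules attached to $e$ are summands of the fibers of a family over the affine space $\z/\!/Z^\circ$. On this family $\Omega$ acts by the invariant quadratic form of $\z$, plus a constant. If $\z$ is not abelian, that form is one of the coordinates of $\z/\!/Z^\circ$, and so it has no critical point. If $\z$ is abelian, the origin is its only critical point. The critical points are therefore exactly the twisted-elliptic tempered parameters. This proves the vanishing for tempered and non-tempered modules at once. It uses only the formula for $D^2$ and Lusztig's construction.

For the converse, we show that a twisted-elliptic tempered module has non-zero twisted Dirac index. Here we use three results of Lusztig: the classification of tempered modules, the generalized Springer correspondence, and the orthogonality of generalized Green functions. They are stated in Section \ref{s tempered}.

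Two of the ideas have earlier sources. Obtaining a homotopy by differentiating $d^2=F$ is a standard device for matrix factorizations, see \cite[Section 2.3]{Mu}. Other families of Dirac operators were viewed as matrix factorizations by Freed-Teleman \cite{FT}. Specializing Green functions at $q=-1$ to compute a twisted Dirac index is due to Ciubotaru-He \cite{CH}, who treat the ordinary Springer correspondence. They identify the index exactly, by constructing an action of the diagram automorphism on the cohomology of Springer fibers. We only need the index to be non-zero, and a triangularity argument suffices for that.

\section{Preliminaries}

\subsection{Graded Hecke algebra $\HH$}\label{ss gha}
Let $V_0$ be a Euclidean space with inner product $\langle\,,\rangle$ and complexification $V$. Let $R$ be a reduced root system spanning $V_0$, with simple roots $\Pi$ and reflection group $W$. Let $c$ be a $W$-invariant real function on $R$. The algebra $\HH=\C[W]\otimes S(V)\otimes\C[\br]$ contains the three factors as subalgebras, $\br$ is central, and
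\[ t_{s_\alpha}v-s_\alpha(v)t_{s_\alpha}=\br\, c_\alpha\,\alpha^\vee(v)\qquad(\alpha\in\Pi,\ v\in V). \]
Fix an orthonormal basis $\epsilon_1,\dots,\epsilon_n$ of $V_0$. The Casimir element $\Omega=\sum_i\epsilon_i^2$ is central in $\HH$ \cite[6.5]{Lu1}. For $v\in V$, put
\[ \widetilde v=v-\frac{\br}{2}\sum_{\alpha>0}c_\alpha\,\alpha^\vee(v)\,t_{s_\alpha}. \]
Then $t_w\widetilde v\,t_w^{-1}=\widetilde{w(v)}$ for $w\in W$ \cite[Section 2]{BCT}.

\subsection{$\Z_2$-grading on $\HH$-modules}\label{ss grading}
A \emph{$\Z_2$-grading} on an $\HH$-module $X$ is a decomposition $X=X^+\oplus X^-$ whose summands are preserved by $W$ and $\br$, with $\widetilde vX^\pm\subset X^\mp$ for all $v\in V$.

Let $w_0$ be the longest element of $W$. Let $\theta$ be the automorphism of $\HH$ with $\theta(v)=-w_0(v)$, $\theta(t_w)=t_{w_0ww_0}$ and $\theta(\br)=\br$. Write $\theta(X)$ for the twist of $X$ by $\theta$. The involution $\delta=\Ad(t_{w_0})\circ\theta$ fixes every $t_w$ and sends $\widetilde v$ to $-\widetilde v$.

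If $X$ is simple and $\theta(X)\cong X$, then $X$ has a $\Z_2$-grading. Indeed, there is an invertible operator $\Theta$ on $X$ with $\Theta x\Theta^{-1}=\delta(x)$ for $x\in\HH$. By Schur's lemma we may scale it so that $\Theta^2=1$, and we take its two eigenspaces.

\subsection{The Dirac operator $D$}
Let $C(V)$ be the Clifford algebra, with $v^2=-\langle v,v\rangle$, and let $S$ be a simple $C(V)$-module. The Dirac element is
\[ D=\sum_i\widetilde\epsilon_i\otimes\epsilon_i\in\HH\otimes C(V). \]
It acts on $X\otimes S$ for every $\HH$-module $X$, and the Dirac cohomology of $X$ is
\[ H_D(X)=\ker D/(\ker D\cap\im D). \]
Clearly $H_D(X\oplus X')=H_D(X)\oplus H_D(X')$.

Let $\widetilde W$ be the preimage of $W$ in the pin group of $V_0$. For $\widetilde w\in\widetilde W$ lying over $w$, set $\Delta(\widetilde w)=t_w\otimes\widetilde w$. By \cite[Lemma 3.4, Theorem 3.5]{BCT}, we have $\Delta(\widetilde w)D=\det(w)D\Delta(\widetilde w)$ and
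\begin{equation}\label{eqn square}
D^2=-\Omega\otimes1+\br^2\Delta(\Omega_{\widetilde W}),
\end{equation}
where $\Omega_{\widetilde W}$ is a central element of the group algebra of $\widetilde W$. Its explicit form will play no role.

\section{Deformation and index for Dirac cohomology}

\subsection{A criterion for vanishing}
Let $\C[\eps]$ be the ring of dual numbers, so that $\eps^2=0$.

\begin{proposition}\label{prop homotopy}
Let $Y$ be an $\HH\otimes\C[\eps]$-module which is free over $\C[\eps]$. Suppose that $\br$ acts by $r\in\C$ and that $\Omega$ acts by $a+b\eps$, with $a,b\in\C$ and $b\neq0$. Then $H_D(Y/\eps Y)=0$.
\end{proposition}

\begin{proof}
Choose a $W$-stable complement $X$ to $\eps Y$ in $Y$. By freeness, $Y=X\otimes\C[\eps]$, and $W$ acts on the first factor only. Write the action of $D$ on $Y\otimes S$ as $D_0+\eps D_1$, with $D_0,D_1\in\mathrm{End}(X\otimes S)$. Then $D_0$ is the Dirac operator of $Y/\eps Y\cong X$.

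The last term of (\ref{eqn square}) acts through $\C[W]\otimes C(V)$, so its action does not involve $\eps$. Comparing the coefficients of $\eps$ in (\ref{eqn square}) gives
\[ D_0D_1+D_1D_0=-b. \]
If $D_0x=0$, then $x=-b^{-1}D_0D_1x$ lies in $\im D_0$.
\end{proof}

\subsection{A criterion for non-vanishing}
The next lemma is the usual index argument (compare \cite{CH,Ch}).

\begin{lemma}\label{lem index}
Let $X=X^+\oplus X^-$ be a finite-dimensional $\Z_2$-graded $\HH$-module on which $\Omega$ and $\br$ act by scalars. Put $\chi(w)=\tr(t_w|X^+)-\tr(t_w|X^-)$. If $H_D(X)=0$, then $\det_V(1+w)\chi(w)=0$ for all $w\in W$.
\end{lemma}

\begin{proof}
Suppose $\det_V(1+w)\ne0$. Then $w$ is a rotation with angles $\phi_j\in(-\pi,\pi)$, and a lift $\widetilde w$ has trace $\pm\prod_j2\cos(\phi_j/2)\neq0$ on $S$. Let $\Theta$ act by $\pm1$ on $X^\pm$. The operator $\gamma=(\Theta\otimes1)\Delta(\widetilde w)$ anticommutes with $D$ and has trace $\chi(w)\tr(\widetilde w|S)$. It remains to see that this trace is zero.

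By (\ref{eqn square}), $D^2$ is diagonalizable. So $X\otimes S=N\oplus N'$ with $N=\ker D^2$ and $N'=\im D^2$. On $N'$, the operator $D$ is invertible and conjugates $\gamma$ to $-\gamma$. On $N$, the hypothesis says that $\ker D=DN$. Hence $D$ induces an isomorphism $N/\ker D\to\ker D$ which anticommutes with $\gamma$. Thus $\gamma$ has trace zero on both $N$ and $N'$.
\end{proof}

\section{Structure of standard modules}

\subsection{Graded Hecke algebras of geometric parameters}\label{ss standard}
We recall Lusztig's construction, as summarized in \cite[1.6--1.14]{Lu3}. Fix a cuspidal triple $(L,\mathcal O,\mathcal L)$ and a parabolic subgroup $P=LU$. Let $\h$ be the Lie algebra of the connected center $T$ of $L$. These data define a graded Hecke algebra $\HH$ with $V=\h^\vee$ and $W=N_G(T)/L$. We keep Lusztig's parameters. Halving them, as in \cite{Ch}, rescales $V$ and multiplies $D$ by a non-zero constant.

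For a nilpotent element $e\in\g$, put
\begin{align*}
M&=\{(g,\lambda)\in G\times\C^\times:\Ad(g)e=\lambda^2e\},\\
\mathfrak B_e&=\{gP\in G/P:\Ad(g^{-1})e\in\mathcal O+\mathrm{Lie}\,U\}.
\end{align*}
The local system $\mathcal L$ induces an $M$-equivariant local system $\dot{\mathcal L}$ on $\mathfrak B_e$. The equivariant homology
\[ \mathcal E_e=H^{M^\circ}_\bullet(\mathfrak B_e,\dot{\mathcal L}) \]
carries commuting actions of $\HH$ and of $H^\bullet_{M^\circ}=H^\bullet_{M^\circ}(pt)$. It is finitely generated and projective over $H^\bullet_{M^\circ}$ \cite[7.2, 8.6]{Lu1}. The latter ring consists of invariant polynomial functions on $\mathrm{Lie}\,M\subset\g\oplus\C$, and $\br$ acts as the projection to $\C$.

\begin{definition}
Let $s\in\g$ be semisimple and let $r\in\C^\times$, with $[s,e]=2re$. Evaluation at $(s,r)$ gives a one-dimensional $H^\bullet_{M^\circ}$-module $\C_{s,r}$. The component group $A(e,s)$ of $M\cap(Z_G(s)\times\C^\times)$ acts on the $\HH$-module
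\[ E_{s,e,r}=\C_{s,r}\otimes_{H^\bullet_{M^\circ}}\mathcal E_e. \]
For $\zeta\in\Irr A(e,s)$, set $E_{s,e,r,\zeta}=\Hom_{A(e,s)}(\zeta,E_{s,e,r})$. When it is non-zero, this is a \emph{standard module}. It is a direct summand of $E_{s,e,r}$.
\end{definition}

If $G$ is not semisimple, then $\HH=\HH'\otimes S(V^W)$, where $\HH'$ is the algebra of the derived group. By definition $D$ is then the Dirac element of $\HH'$. The connected center of $G$ acts trivially on $\mathfrak B_e$. So the restriction of $E_{s,e,r,\zeta}$ to $\HH'$ is the standard module obtained by dropping the central component of $s$. We therefore \emph{assume from now on that $G$ is semisimple}.

For each simple ideal of $\g$, its intersection with $\h$ is zero or an irreducible reflection representation of the corresponding factor of $W$. Hence the form on $\h$ dual to $\langle\,,\rangle$ extends to a linear combination, with positive coefficients, of the Killing forms of the simple ideals. We denote this invariant form on $\g$ by $\langle\,,\rangle$ too. Thus $\Omega$ is the function $x\mapsto\langle x,x\rangle$ on $\h$.

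\subsection{The Casimir element on the family}\label{ss casimir}
Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple, let $Z$ be its centralizer in $G$, and let $\z=\mathrm{Lie}\,Z$. Then $Z$ is a Levi factor of $Z_G(e)$, so $e$ has solvable centralizer in $\g$ exactly when $\z$ is abelian. Similarly, $M$ has a Levi factor with Lie algebra $\{(x+th,t):x\in\z,\ t\in\C\}$. In the coordinates $(x,t)$ we get
\[ H^\bullet_{M^\circ}=\mathcal R[\br],\qquad\text{where }\mathcal R=\C[\z]^{Z^\circ}. \]
Every semisimple element of $\mathrm{Lie}\,M$ is conjugate into this Levi factor under the unipotent radical of $M$. So, given $(s,r)$, we can and do choose the triple so that
\[ s=rh+\nu,\qquad\nu\in\z. \]
Then $\C_{s,r}$ is given by evaluating $\mathcal R$ at $\nu$ and sending $\br$ to $r$.

Define $\beta\in\mathcal R$ by $\beta(x)=\langle x,x\rangle$. This form is non-degenerate on $\z$, because $\z$ is the trivial isotypic component of $\g$ under the triple. Fix also an $\mathfrak{sl}_2$-triple $(e_0,h_0,f_0)$ in $\mathrm{Lie}\,L$ with $e_0\in\mathcal O$.

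\begin{lemma}\label{lem casimir}
The element $\Omega$ acts on $\mathcal E_e$ as $\beta+\big(\langle h,h\rangle-\langle h_0,h_0\rangle\big)\br^2\in\mathcal R[\br]$.
\end{lemma}

\begin{proof}
We compute in two ways the action on $\mathcal E_e$ of the class $F\in H^\bullet_{G\times\C^\times}$ given by $F(y,t)=\langle y,y\rangle$.

First, $F$ acts through its restriction to $H^\bullet_{M^\circ}$. We have $\langle h,\z\rangle=\langle[e,f],\z\rangle=0$, so this restriction is $\beta+\langle h,h\rangle\br^2$.

Second, the subalgebra $S(V)[\br]$ of $\HH$ acts by cup product, through its identification with $H^\bullet_{L\times\C^\times}(\mathcal O)$ \cite[1.11]{Lu3}. So $F$ also acts through its image in that ring. Since $e_0$ is distinguished in $\mathrm{Lie}\,L$, its stabilizer in $L\times\C^\times$ has a Levi factor with Lie algebra $\{(x+th_0,t):x\in\h,\ t\in\C\}$. The image of $F$ is therefore the polynomial $(x,t)\mapsto F(x+th_0,t)$ on $\h\oplus\C$. As $\langle h_0,\h\rangle=0$, this is $\Omega+\langle h_0,h_0\rangle\br^2$.
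\end{proof}

\begin{lemma}\label{lem critical}
Let $\nu\in\z$. Unless $\z$ is abelian and $\nu=0$, there is a derivation $\partial$ of $\mathcal R$ with $(\partial\beta)(\nu)\neq0$.
\end{lemma}

\begin{proof}
If $\z$ is abelian, then $\mathcal R=\C[\z]$. For $\nu\neq0$, choose $\mu\in\z$ with $\langle\mu,\nu\rangle\ne0$, and let $\partial$ be the derivative in the direction $\mu$.

Suppose $\z$ is not abelian. By Chevalley's theorem, $\mathcal R$ is a polynomial ring on homogeneous generators. The generators of degree one vanish on $[\z,\z]$. The form $\beta$ does not, since it is non-degenerate and $[\z,\z]$ is orthogonal to the center of $\z$. So $\beta$ is not a polynomial in the generators of degree one, and it may be taken as one of the generators of degree two. Then $\partial=\partial/\partial\beta$ satisfies $\partial\beta=1$.
\end{proof}

\section{Tempered modules and generalized Springer correspondence}\label{s tempered}

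This section is needed only for the non-vanishing.

\subsection{Generalized Springer correspondence}
Let $A(e)=Z/Z^\circ$. This group equals $A(e,rh)$, and it contains $A(e,s)$ for every $s$. Let $\mathcal P$ be the set of $G$-conjugacy classes of pairs $i=(e,\zeta)$ such that $\zeta\in\Irr A(e)$ occurs in $H_\bullet(\mathfrak B_e,\dot{\mathcal L})$. Write $\mathcal O_i$ for the orbit of $e$, and write $i<j$ if $\mathcal O_i\subset\overline{\mathcal O_j}\setminus\mathcal O_j$. We identify representations of $W$ with their characters.

\begin{theorem}[{\cite[6.5]{Lu0}, \cite[24.8]{LuV}, \cite[10.13]{Lu2}}]\label{thm springer}
As a representation of $W\times A(e,s)$, the module $E_{s,e,r}$ is isomorphic to $H_\bullet(\mathfrak B_e,\dot{\mathcal L})$. There is a bijection $i\mapsto\sigma_i$ from $\mathcal P$ to $\Irr W$ such that, for $i=(e,\zeta)$,
\[ \Hom_{A(e)}\big(\zeta,H_\bullet(\mathfrak B_e,\dot{\mathcal L})\big)\in\sigma_i+\sum_{j>i}\Z_{\geq0}\,\sigma_j. \]
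\end{theorem}

In particular, the orbit of $e$ can be read off from the $W$-structure of a standard module $E_{s,e,r,\zeta}$: it is the smallest $\mathcal O_j$ for which $\sigma_j$ occurs.

We also need the orthogonality relations for generalized Green functions. Note that when $\z$ is abelian, $A(e)$ acts on $\z$ and preserves the cocharacter lattice of $Z^\circ$.

\begin{theorem}[{\cite[24.8]{LuV}, \cite[Sections 4, 5]{DLM}}]\label{thm green}
Let $q$ be an indeterminate. There are elements $Q_i\in\sigma_i+\sum_{j>i}\Z[q^{\pm1}]\sigma_j$, for $i\in\mathcal P$, such that the sums
\[ m_{ij}(q)=\frac1{|W|}\sum_{w\in W}{\det}_V(q-w)\,Q_i(w)Q_j(w) \]
have the following properties.
\begin{enumerate}
\item If $\mathcal O_i\ne\mathcal O_j$, then $m_{ij}(q)=0$.
\item If $i=(e,\zeta)$ and $\z$ is abelian, then for some integer $d$,
\[ m_{ii}(q)=\frac{q^d}{|A(e)|}\sum_{a\in A(e)}|\zeta(a)|^2\,{\det}_\z(q-a). \]
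\end{enumerate}
\end{theorem}

In the notation of \cite{DLM}, $Q_i$ is $\tilde Q_i=\sum_j\tilde P_{i,j}\sigma_j$, and the theorem is the equation $\tilde P\,\tilde\Omega\,{}^t\tilde P=\tilde\Lambda^{-1}$ of Lusztig's algorithm. One applies it to the split form of $G$ over large finite fields of large characteristic. There $\det_V(q-w)$ is the order of the $w$-twisted form of $T$, and $\det_\z(q-a)$ is, up to a power of $q$, the order of the $a$-twisted form of $Z_G(e)^\circ$. The statement is unaffected by tensoring all $\sigma_i$ with the sign character, so the normalization of the correspondence is immaterial. For $L$ a torus, see also \cite[Section 2]{CH}.

\subsection{Grading on a tempered module}
Consider a finite-dimensional $\HH$-module on which $\br$ acts by $r$. It is \emph{tempered} if every eigenvalue $\lambda$ of every dominant element of $V_0$ satisfies $\mathrm{Re}(\lambda/r)\ge0$.

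\begin{theorem}[{\cite[Theorems 1.15, 1.21]{Lu3}}]\label{thm tempered}
The simple tempered modules on which $\br$ acts by $r$ are exactly the standard modules $E_{rh+\nu,e,r,\zeta}$, with $\nu\in\z$, for which all eigenvalues of $\ad(\nu/r)$ on $\g$ are purely imaginary.
\end{theorem}

\begin{lemma}\label{lem grading}
Every standard module $E=E_{rh,e,r,\zeta}$ has a $\Z_2$-grading.
\end{lemma}

\begin{proof}
By Theorem \ref{thm tempered}, $E$ is simple and tempered. So is $\theta(E)$, because $-w_0$ preserves the dominant cone. Hence $\theta(E)\cong E_{rh'+\nu,e',r,\zeta'}$, where $\ad(\nu/r)$ has purely imaginary eigenvalues.

Since $\theta$ is inner on $W$, the modules $E$ and $\theta(E)$ have the same $W$-structure. By Theorem \ref{thm springer}, we may therefore take $e'=e$ and $h'=h$. Since $\theta(\Omega)=\Omega$, Lemma \ref{lem casimir} gives $\langle\nu,\nu\rangle=0$. The element $\nu/r$ is semisimple with imaginary eigenvalues, so this forces $\nu=0$. Theorem \ref{thm springer} now gives $\zeta'=\zeta$. Thus $\theta(E)\cong E$, and Section \ref{ss grading} provides the grading.
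\end{proof}

\section{Vanishing theorem}

\subsection{Modules which are not twisted-elliptic tempered}

\begin{theorem}\label{thm vanishing}
If a standard module $E=E_{s,e,r,\zeta}$ is not twisted-elliptic tempered, then $H_D(E)=0$.
\end{theorem}

\begin{proof}
Write $s=rh+\nu$ as in Section \ref{ss casimir}. By hypothesis, $\z$ is not abelian or $\nu\neq0$. Take $\partial$ as in Lemma \ref{lem critical}, and define an algebra homomorphism $\mathcal R[\br]\to\C[\eps]$ by
\[ \br\mapsto r,\qquad p\mapsto p(\nu)+\eps\,(\partial p)(\nu)\quad(p\in\mathcal R). \]
Let $Y=\C[\eps]\otimes_{\mathcal R[\br]}\mathcal E_e$. This module is free over $\C[\eps]$, since $\mathcal E_e$ is projective, and $Y/\eps Y=E_{s,e,r}$. By Lemma \ref{lem casimir}, $\Omega$ acts on $Y$ by $a+b\eps$ with $b=(\partial\beta)(\nu)\neq0$. Proposition \ref{prop homotopy} gives $H_D(E_{s,e,r})=0$, and $E$ is a direct summand of $E_{s,e,r}$.
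\end{proof}

\begin{example}
Let $G=SL_2$, let $L$ be a maximal torus and let $e=0$. In a suitable basis, $\widetilde\alpha$ acts on $E_{s,0,r}$ by $\left(\begin{smallmatrix}0&u\\1&0\end{smallmatrix}\right)$, where $u=\alpha(s)^2-4r^2$. The derivative with respect to $u$ is $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, whose anticommutator with $\widetilde\alpha$ is $1$ for all $s$. The derivative with respect to $\alpha(s)$ would give nothing at $s=0$. This is why we differentiate on $\z/\!/Z^\circ$ rather than on a Cartan subalgebra of $\z$.
\end{example}

\subsection{Twisted-elliptic tempered modules}

\begin{theorem}\label{thm nonvanishing}
If $E$ is twisted-elliptic tempered, then $H_D(E)\neq0$.
\end{theorem}

\begin{proof}
We have $E=E_{rh,e,r,\zeta}$ with $\z$ abelian. Put $i=(e,\zeta)$. Grade $E$ by Lemma \ref{lem grading}, and let $\chi$ be the character of $E^+-E^-$. Let $\overline Q_j$ be the value of $Q_j$ at $q=-1$. By Theorem \ref{thm springer} and the unitriangularity of the $Q_j$,
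\[ \chi\in\pm\sigma_i+\sum_{j>i}\Z\,\sigma_j=\pm\overline Q_i+\sum_{j>i}\Z\,\overline Q_j. \]
So Theorem \ref{thm green}, at $q=-1$, gives
\[ \frac1{|W|}\sum_{w\in W}{\det}_V(1+w)\,\chi(w)\,\overline Q_i(w)=\pm\frac1{|A(e)|}\sum_{a\in A(e)}|\zeta(a)|^2\,{\det}_\z(1+a). \]
Each $a$ acts on $\z$ by a real matrix of finite order, so $\det_\z(1+a)\geq0$. The term with $a=1$ is positive. Hence the right-hand side is non-zero, and $\det_V(1+w)\chi(w)\neq0$ for some $w$. Since $\Omega$ acts on $E$ by a scalar (Lemma \ref{lem casimir}), Lemma \ref{lem index} gives $H_D(E)\neq0$.
\end{proof}

This completes the proof of Theorem \ref{thm main}.

\section{Arbitrary parameters and noncrystallographic types}

Proposition \ref{prop homotopy} does not depend on geometry. Let $\HH$ be any algebra as in Section \ref{ss gha}, with $R$ possibly noncrystallographic. For $J\subset\Pi$, let $\HH_J$ be the subalgebra generated by $V$, $\br$ and the $t_{s_\alpha}$ with $\alpha\in J$. The orthogonal complement $V_J^\perp$ of $J$ in $V$ is central in $\HH_J$.

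\begin{theorem}\label{thm induced}
Let $X$ be a simple $\HH_J$-module on which $V_J^\perp$ does not act by zero. Then $H_D(\HH\otimes_{\HH_J}X)=0$.
\end{theorem}

\begin{proof}
Choose $v_0\in V_J^\perp$ acting on $X$ by a scalar $b\neq0$. Make $X\otimes\C[\eps]$ into an $\HH_J$-module by letting $v\in V$ act as $v+\eps\langle v,v_0\rangle$, with the other generators acting as before. The relations are preserved, because $s_\alpha(v_0)=v_0$ for $\alpha\in J$. If $\Omega$ acts on $X$ by $a$, then it acts on $X\otimes\C[\eps]$ by $a+2b\eps$. Now $\Omega$ is central in $\HH$, and $\HH$ is free as a right $\HH_J$-module. So Proposition \ref{prop homotopy} applies to $Y=\HH\otimes_{\HH_J}(X\otimes\C[\eps])$.
\end{proof}

This covers every non-tempered standard module of the Langlands classification \cite{Ev}. In particular, it covers those for the unequal parameters of type $BC$ treated in \cite[Section 8]{Ch}, and those for the noncrystallographic types, which are left open there.

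\end{document}
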